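# A Short Proof of the Capacity Results for Ergodic Fading One-sided Interference Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper revisits the two-user one-sided interference channel with ergodic fading, where only the receivers know the channel state. Zhu and Guo determined the capacity region of the layered erasure version of this channel, and bounded that of the Gaussian version to within 12.772 bits per user for all fading statistics. Both theorems are proved here by one short argument. The converse rests on two consequences of the chain rule and needs no auxiliary random variables. Achievability follows by counting the digits of a uniform input and applying one separating hyperplane, with no analysis of corner points. The argument also reduces the Gaussian gap to 4.77 bits for the user who suffers the interference and 0.6 bit for the user who causes it.

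## I. Introduction

The capacity region of the static two-user Gaussian interference channel is known to within one bit [1]. The scheme behind that result places each private signal at the noise level of the unintended receiver, which a transmitter cannot do if it does not know the fading state. Using average gains instead leaves a gap that depends on the fading law [2]. A gap valid for *all* fading laws was obtained for the broadcast channel by Tse and Yates [3], by way of a layered erasure model, and was later reduced in [4].

For the one-sided interference channel, Aggarwal *et al.* [5] solved several cases of the layered erasure model. Zhu and Guo [6] solved that model completely and proved a constant-gap theorem for the Gaussian model. Their converse uses a Marton-type expansion and, in the Gaussian case, the relation between mutual information and estimation error [7] and a bound on the loss of Gaussian inputs [8]. Their achievability proof treats the corner points and then three positions of the maximum-sum-rate point, using rate splitting. It is carried out once for each model, and the Gaussian case imports the decoder analysis of [3]. Later work on two-sided erasure channels [9], [10] quotes the one-sided result. We know of no simpler proof.

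This paper makes the following contributions:

- The two models are treated together. They differ only in three constants, which vanish for the erasure model.
- The converse is reduced to the monotonicity, Lipschitz continuity and concavity of one functional of the fading law.
- The Gaussian inner bound is reduced to an elementary count of digits, and a single convexity argument replaces all the cases. The resulting gap is smaller than that of [6].

Beyond textbook information inequalities and point-to-point capacities, the only outside result used is the Han–Kobayashi coding theorem [11]–[13].

Several ingredients are borrowed. The regions, and the assignment of digits to a common and a private message, are from [6]. Channel enhancement and binary expansion signaling are from [3], and incremental observations are from [7]. The genie is of the kind used in [1] and [14]; for the erasure model see also [10, Lemma 2]. The concavity inequality is of Shearer's type [15] and is related to the entropy leakage lemma of [9]. Digit-wise comparison of Gaussian and deterministic channels appears in [16], and the bound for a uniform input follows the method of [17].

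Section II describes the models, and Section III states the results. The converse is proved in Section IV and achievability in Section V. Section VI concludes, and the appendices prove the two lemmas.

## II. Models and Notation

User 1 sends $W$ and receives $Y$; user 2 sends $X$ and receives $Z$. The channel states are independent and identically distributed (i.i.d.) over time, and are known to the receivers but not to the transmitters. Every information quantity is conditioned on the states, which are omitted from the notation. A subscript $m$ denotes time, and $X^n=(X_1,\dots,X_n)$. Logarithms are to base 2. Expectations may be infinite, with $0\cdot\infty=0$.

### *A. The Gaussian Model*

In each channel use,

$$Y=\sqrt{S_1}\,e^{j\Theta_1}W+\sqrt{S_0}\,e^{j\Theta_0}X+U,\qquad Z=\sqrt{S_2}\,e^{j\Theta_2}X+V. \tag{1}$$

The noises $U,V$ are unit circularly symmetric complex Gaussian (CSCG) variables, the gains $S_i\ge0$ have arbitrary laws, and the phases are uniform. All of these variables are independent. Each codeword has average power at most 1.

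### *B. The Layered Erasure Model*

The inputs lie in $\mathbb F_2^q$, and the states $N_0,N_1,N_2\in\{0,\dots,q\}$ are independent. Let $[X]_t$ denote the first $t$ entries of $X$. Then

$$Y=[W]_{N_1}\oplus[X]_{N_0},\qquad Z=[X]_{N_2}, \tag{2}$$

where vectors of different lengths are added with their last entries aligned.

### *C. Levels*

An *observation of $X$ at level $t$* is $O_t=[X]_t$ in the erasure model, where $t\in\{0,\dots,q\}$. In the Gaussian model it is $O_t=\sqrt{2^t-1}\,X+G$, where $t\ge0$ and $G$ is fresh unit CSCG noise. Define four random levels and three constants:

| | Erasure model | Gaussian model |
|---|---|---|
| $L_i$, $i=0,1,2$ | $N_i$ | $\log(1+S_i)$ |
| $L_*$ | $(N_0-N_1)^+$ | $\log\big(1+S_0/(1+S_1)\big)$ |
| $\kappa$ | $0$ | $1$ |
| $\sigma$ | $0$ | $\log\big(\pi e/(4\sqrt2)\big)$ |
| $\eta$ | $0$ | $\log 3$ |

Note that $L_*\le L_0$. The following facts are read directly from (1) and (2).

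- **(O1)** $Z$ is equivalent to an observation of $X$ at level $L_2$. Given $W$, the output $Y$ is equivalent to one at level $L_0$.
- **(O2)** Let $W$ be independent of $X$, and uniform on $\mathbb F_2^q$ or unit CSCG according to the model. Then $Y$ alone is equivalent to an observation of $X$ at level $L_*$, and $I(W;Y|X)=\mathbb EL_1$.

The *tail* of a random level $T$ is the function $p(t)=\mathsf P(T\ge t)$ on $t>0$. Its integral is $\mathbb ET$. Maxima and convex combinations of two tails are again tails. The tails of $L_0,L_2,L_*$ are denoted by $p_0,p_2,p_*$.

## III. Main Results

*Theorem 1:* Let

$$\alpha(\gamma)=\mathsf P\Big(\tfrac{S_0}{1+S_1}<\gamma\le S_0\Big),\qquad \beta(\gamma)=\mathbb E\Big[\mathsf P(S_2\ge\gamma)-\mathsf P\Big(\tfrac{S_0}{1+S_1}\ge\gamma\,\Big|\,S_1\Big)\Big]^+ .$$

The capacity region of (1) is contained in the set $\overline{\mathcal R}$ of pairs satisfying $0\le R_i\le\mathbb E\log(1+S_i)$, $i=1,2$, and, for all $\omega\in[0,1]$,

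$$R_1+\omega R_2\le 1+\mathbb E\log(1+S_1)+\omega\,\mathbb E\log\Big(1+\frac{S_0}{1+S_1}\Big)+\int_0^\infty\big(\omega\beta(\gamma)-\alpha(\gamma)\big)^+\frac{\log e}{1+\gamma}\,d\gamma .$$

Furthermore, for every $(R_1,R_2)\in\overline{\mathcal R}$, the capacity region contains $\big((R_1-\Delta)^+,(R_2-\sigma)^+\big)$, where

$$\sigma=\log\frac{\pi e}{4\sqrt2}<0.6,\qquad \Delta=1+\sigma+2\log3<4.77 .$$

*Theorem 2:* Let

$$\alpha_l=\mathsf P(N_0-N_1<l\le N_0),\qquad \beta_l=\mathbb E\big[\mathsf P(N_2\ge l)-\mathsf P(N_0-N_1\ge l\,|\,N_1)\big]^+ .$$

The capacity region of (2) is the set of pairs satisfying $0\le R_2\le\mathbb EN_2$ and, for all $\omega\in[0,1]$,

$$0\le R_1+\omega R_2\le\mathbb EN_1+\omega\,\mathbb E(N_0-N_1)^++\sum_{l=1}^q(\omega\beta_l-\alpha_l)^+ .$$

These are Theorems 1 and 2 of [6], with $(\Delta,\sigma)$ in place of the gap of 12.772 bits per user. To prove them together, put

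$$\varphi_\omega=(1-\omega)p_*+\omega p_2-p_0,\qquad K(\omega)=\mathbb EL_1+\omega\,\mathbb EL_*+\int_0^\infty\varphi_\omega(t)^+\,dt .$$

*Proposition 1:* The region in each theorem is described by

$$0\le R_i\le\mathbb EL_i\quad(i=1,2),\qquad R_1+\omega R_2\le\kappa+K(\omega)\quad\forall\,\omega\in[0,1]. \tag{3}$$

*Proof:* Set $t=\log(1+\gamma)$ in the Gaussian model, and $t=l$ in the erasure model, where tails are constant on $(l-1,l]$. Let $\psi=\mathsf P(L_*\ge t\,|\,L_1)$. Then $\mathbb E\psi=p_*$, and $\psi\le p_0$ because $L_*\le L_0$ and $L_0$ is independent of $L_1$. Moreover, $\alpha=p_0-p_*$ and $\beta=\mathbb E[p_2-\psi]^+$.

If $p_2\ge p_0$, then $\beta=p_2-p_*$, so $\omega\beta-\alpha=\varphi_\omega$. Otherwise $\beta\le\alpha$, and neither $\omega\beta-\alpha$ nor $\varphi_\omega$ is positive. Hence $(\omega\beta-\alpha)^+=\varphi_\omega^+$. In Theorem 2, the constraint $0\le R_1\le\mathbb EL_1$ is the case $\omega=0$. ■

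## IV. The Converse Part of Theorems 1 and 2

The bounds $R_i\le\mathbb EL_i$ are the point-to-point converses, with $X^n$ revealed to receiver 1. It remains to prove the weighted bound in (3).

Fix a code of length $n$ with independent uniform messages. For a tail $p$, observe the symbols of $X^n$ at known i.i.d. levels with tail $p$, drawn independently of $X^n$. Call the observations $O^n$ and define

$$F(p)=\tfrac1n\,I(X^n;O^n).$$

This is finite because the codebook is finite, and $F(0)=0$.

*Lemma 1:* If $p\le p'$ are tails and $\omega\in[0,1]$, then

$$0\le F(p')-F(p)\le\int_0^\infty(p'-p)\,dt, \tag{4}$$

$$(1-\omega)F(p)+\omega F(p')\le F\big((1-\omega)p+\omega p'\big). \tag{5}$$

Lemma 1 is proved in Appendix I. Inequality (4) says that one more level reveals at most one more bit. Inequality (5) says that a random fraction $\omega$ of some extra observations carries at least a fraction $\omega$ of their information.

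### *A. The Genie*

Give receiver 1 the following observation of $X$ at level $L_*$:

$$\widetilde Y=[X]_{L_*}\quad\text{(erasure)},\qquad \widetilde Y=\sqrt{S_0}\,e^{j\Theta_0}X+\sqrt{1+S_1}\,G\quad\text{(Gaussian)} .$$

By the chain rule and (O1),

$$I(W^n;Y^n)=I(W^n,X^n;Y^n)-nF(p_0)\le nF(p_*)+I(W^n,X^n;Y^n|\widetilde Y^n)-nF(p_0).$$

The middle term on the right is at most $n(\kappa+\mathbb EL_1)$. In the erasure model, this is because $\widetilde Y$ determines all but the last $N_1$ entries of $Y$. In the Gaussian model, the term is at most

$$\sum_{m=1}^n\big[h(Y_m-\widetilde Y_m)-h(U_m)\big]\le\sum_{m=1}^n\mathbb E\log\big(2+S_1+S_1\,\mathbb E|W_m|^2\big)\le n\,\mathbb E\log(2+2S_1),$$

by the maximum entropy bound and Jensen's inequality.

Since $I(X^n;Z^n)=nF(p_2)$, Fano's inequality gives

$$R_1+\omega R_2-\delta_n\le\kappa+\mathbb EL_1+F(p_*)+\omega F(p_2)-F(p_0), \tag{6}$$

where $\delta_n\to0$ along any reliable sequence of codes.

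### *B. The Enhanced Level*

Let $p'=\max(p_*,p_2)$ and $\bar p=\max\big(p_0,\,(1-\omega)p_*+\omega p_2\big)$. Because $p_*\le p_0$, we have $(1-\omega)p_*+\omega p'\le\bar p$. Also $\bar p-p_0=\varphi_\omega^+$. By Lemma 1,

$$(1-\omega)F(p_*)+\omega F(p_2)\le(1-\omega)F(p_*)+\omega F(p')\le F(\bar p)\le F(p_0)+\int_0^\infty\varphi_\omega^+\,dt .$$

Inequality (4), applied to $0\le p_*$, also gives $\omega F(p_*)\le\omega\,\mathbb EL_*$. Adding the two bounds and substituting into (6) yields $R_1+\omega R_2-\delta_n\le\kappa+K(\omega)$. This proves both converses. ■

## V. The Achievability Part of Theorems 1 and 2

We use the following case of the Han–Kobayashi theorem, in which $C$ is the common part of the signal of user 2.

*Proposition 2 ([11], [12]; see [13, Sec. 6.5]):* Let $Q$ take finitely many values, and let $W$ and $(C,X)$ be independent given $Q$. Let these variables be independent of the states and noises, with $\mathbb E|W|^2\le1$ and $\mathbb E|X|^2\le 1$ in the Gaussian model. A nonnegative rate pair is achievable if

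$$R_1<I(W;Y|C,Q),\qquad R_2<I(X;Z|Q),\qquad R_1+R_2<I(W,C;Y|Q)+I(X;Z|C,Q).$$

This is the compact form of the Han–Kobayashi region, with the states included in the outputs and no common message for user 1. Its other four inequalities are then repetitions or sums of these three.

### *A. The Signaling*

Let $W$ be as in (O2), and build $X$ from independent fair binary digits $D_k$. In the erasure model, $X=(D_1,\dots,D_q)$. In the Gaussian model, take $D_k=\pm1$ and use the imaginary base $j\sqrt2$ (see [18, Sec. 4.1]):

$$X=\sum_{k\ge1}D_k\Big(\frac{j}{\sqrt2}\Big)^k .$$

The $k$th term has power $2^{-k}$, so $\mathbb E|X|^2=1$. The even terms form the real part and the odd terms the imaginary part. Hence $X$ is uniform on the rectangle $[-1,1]\times[-\sqrt2,\sqrt2]$.

Choose a finite set $\mathcal P$ of *private* digit positions, and let $C$ consist of all the other digits. Define

$$f(t)=I(X;O_t),\qquad g_{\mathcal P}(t)=I(X;O_t|C),\qquad \nu_{\mathcal P}(k)=|\mathcal P\cap\{1,\dots,k\}| .$$

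*Lemma 2:* For every level $t$ and every $\mathcal P$,

$$f(t)\ge t-\sigma,\qquad \nu_{\mathcal P}(\lceil t\rceil)-\sigma-\eta\le g_{\mathcal P}(t)\le\nu_{\mathcal P}(\lfloor t\rfloor)+\eta .$$

Lemma 2 is proved in Appendix II. It says that the private digits convey one bit for each of them that lies above the noise. The error is bounded however the private and common digits are interleaved.

### *B. The Weighted Sum Rate*

By (O1) and (O2), we have $I(X;Y|W,C)=\mathbb Eg_{\mathcal P}(L_0)\le|\mathcal P|$, and

$$I(W,X;Y|C)=\mathbb EL_1+\mathbb Eg_{\mathcal P}(L_*),\qquad I(W,X;Y)=\mathbb EL_1+\mathbb Ef(L_*).$$

The chain rule therefore gives

$$\begin{aligned}a_{\mathcal P}&:=I(W;Y|C)=\mathbb EL_1+\mathbb Eg_{\mathcal P}(L_*)-\mathbb Eg_{\mathcal P}(L_0),\\ b_{\mathcal P}&:=I(W,C;Y)+I(X;Z|C)=\mathbb EL_1+\mathbb Ef(L_*)-\mathbb Eg_{\mathcal P}(L_0)+\mathbb Eg_{\mathcal P}(L_2).\end{aligned}$$

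Fix $\omega\in[0,1]$. Apply the upper bound of Lemma 2 at $L_0$, and the lower bounds at $L_*$ and $L_2$, to obtain

$$(1-\omega)a_{\mathcal P}+\omega b_{\mathcal P}\ge\mathbb EL_1+\omega\,\mathbb EL_*-(\sigma+2\eta)-\omega\sigma+\sum_{k\in\mathcal P}d_k,$$

where

$$d_k=(1-\omega)\mathsf P(L_*>k-1)+\omega\mathsf P(L_2>k-1)-\mathsf P(L_0\ge k).$$

Tails are nonincreasing, so $d_k\ge\varphi_\omega(t)$ for all $t\in(k-1,k]$. The choice $\mathcal P=\{k\le M:d_k>0\}$ thus gives $\sum_{k\in\mathcal P}d_k\ge\int_0^M\varphi_\omega^+\,dt$. Taking $M=q$ in the erasure model and $M\to\infty$ in the Gaussian model, we conclude that

$$\sup_{\mathcal P}\big[(1-\omega)a_{\mathcal P}+\omega b_{\mathcal P}\big]\ge K(\omega)-(\sigma+2\eta)-\omega\sigma. \tag{7}$$

### *C. The Whole Region*

Let $(R_1,R_2)$ satisfy (3), and put

$$r_1=R_1-(\kappa+\sigma+2\eta),\qquad r_2=R_2-\sigma .$$

Both theorems follow once $(r_1^+,r_2^+)$ is shown to lie in the capacity region. If $r_1\le0$ or $r_2\le0$, one user can stay silent while the other uses a point-to-point code, since $R_i\le\mathbb EL_i$. Assume then that $r_1,r_2>0$.

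Let $\mathcal M$ be the set of $(u,v)\in\mathbb R^2$ such that

$$u\le\sum_{\mathcal P}\lambda_{\mathcal P}a_{\mathcal P},\qquad v\le\sum_{\mathcal P}\lambda_{\mathcal P}b_{\mathcal P}$$

for some finitely supported probability vector $\lambda$. This set is convex and closed under decreasing either coordinate. A point outside its closure is therefore strictly separated from it by a functional $(1-\omega)u+\omega v$ with $\omega\in[0,1]$. But (3) and (7) give, for every such $\omega$,

$$(1-\omega)r_1+\omega(r_1+r_2)=r_1+\omega r_2\le\sup_{\mathcal P}\big[(1-\omega)a_{\mathcal P}+\omega b_{\mathcal P}\big].$$

Hence $(r_1,r_1+r_2)$ lies in the closure of $\mathcal M$.

Consequently, for each small $\epsilon>0$, the pair $(r_1-\epsilon,r_2-\epsilon)$ satisfies the first and third inequalities of Proposition 2 when $Q$ selects $\mathcal P$ according to a suitable $\lambda$. It also satisfies the second, because the law of $X$ does not depend on $\mathcal P$:

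$$I(X;Z|Q)=\mathbb Ef(L_2)\ge\mathbb EL_2-\sigma\ge r_2 .$$

Letting $\epsilon\to0$ completes the proof of Theorems 1 and 2. ■

*Remark:* The counterpart of Lemma 2 in the preprint [6] is its Lemma 4, which selects digits by testing whether the points of a grid belong to a measurable set of signal-to-noise ratios. That statement cannot hold for every measurable set, since deleting the grid points removes all the digits and leaves the integral unchanged. The inequality $d_k\ge\varphi_\omega(t)$ avoids this difficulty.

## VI. Conclusion

One argument gives the capacity region of the layered erasure one-sided interference channel, and that of its Gaussian counterpart to within 4.77 bits for user 1 and 0.6 bit for user 2. Independence of the links was used only in Proposition 1. In the form (3), both results therefore hold for any joint law of the states within a channel use.

## Appendix I: Proof of Lemma 1

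Since $p\le p'$, applying the two quantile functions to one uniform variable gives levels $T\le T'$ with these tails. Take $n$ independent copies of $(T,T')$ and condition on them throughout.

An observation at level $T'$ is equivalent to a pair $(O,\Xi)$, where $O$ is an observation at level $T$ and $\Xi$ is an *increment*. In the erasure model, $\Xi$ consists of entries $T+1,\dots,T'$ of $X$. In the Gaussian model, put $s=2^T-1$ and $s'=2^{T'}-1$, and let $\Xi=\sqrt{s'-s}\,X+G'$ with fresh unit noise $G'$. A rotation then turns $(O,\Xi)$ into an observation at level $T'$ and an independent noise variable.

Given $X_m$, the increment $\Xi_m$ is independent of the other inputs, of $O^n$, and of the other increments. So if $\Omega$ and $\Omega'$ are any collections drawn from $O^n$ and the other increments, then

$$I(X^n;\Xi_m|\Omega)=I(X_m;\Xi_m|\Omega)\ge I(X_m;\Xi_m|\Omega,\Omega'). \tag{8}$$

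By the chain rule,

$$n\big[F(p')-F(p)\big]=\sum_{m=1}^nI(X_m;\Xi_m|O^n,\Xi^{m-1})\ge0. \tag{9}$$

*Proof of (4):* By (8), the $m$th term of (9) is at most $I(X_m;\Xi_m|O_m)$. In the erasure model, this is at most $\mathbb E[T'-T]$.

In the Gaussian model, let $\rho_m=\mathbb E|X_m|^2$. The best linear estimate of $X_m$ from $O_m$ has mean square error $\rho_m/(1+s\rho_m)$. The maximum entropy bound then gives

$$I(X_m;\Xi_m|O_m)\le\mathbb E\log\Big(1+\frac{(s'-s)\rho_m}{1+s\rho_m}\Big).$$

The right side is concave and nondecreasing in $\rho_m$, and equals $\mathbb E[T'-T]$ at $\rho_m=1$. By the power constraint, its average over $m$ is at most $\mathbb E[T'-T]$.

In both models $\mathbb E[T'-T]=\int_0^\infty(p'-p)\,dt$, which proves (4).

*Proof of (5):* Let $\mathcal J$ contain each time index independently with probability $\omega$, and put $\mathcal J_m=\mathcal J\cap\{1,\dots,m-1\}$. Seeing $O^n$ and the increments $\Xi_{\mathcal J}$ amounts to observing $X^n$ at i.i.d. levels with tail $(1-\omega)p+\omega p'$. By the chain rule, (8) and (9),

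$$\begin{aligned}n\big[F\big((1-\omega)p+\omega p'\big)-F(p)\big]&=I(X^n;\Xi_{\mathcal J}|O^n,\mathcal J)\\&=\omega\sum_{m=1}^nI(X_m;\Xi_m|O^n,\Xi_{\mathcal J_m},\mathcal J_m)\\&\ge\omega n\big[F(p')-F(p)\big].\end{aligned}$$

This is (5). ■

## Appendix II: Proof of Lemma 2

In the erasure model, $f(t)=t$ and $g_{\mathcal P}(t)=\nu_{\mathcal P}(t)$, so only the Gaussian model needs proof.

The input has $h(X)=\log(4\sqrt2)$, and its best linear estimate from $O_t$ has mean square error $2^{-t}$. Hence $h(X|O_t)\le\log(\pi e\,2^{-t})$, which gives $f(t)\ge t-\sigma$.

Let $\mathcal A$ be any set of digit positions, with digits $D_{\mathcal A}$, and let $k\ge0$ be an integer. The digits of $\mathcal A$ in positions up to $k$ have entropy $\nu_{\mathcal A}(k)$. The later ones form a signal of power at most $2^{-k}$. The chain rule and the capacity of the Gaussian channel therefore give

$$I(D_{\mathcal A};O_t|D_{\mathcal A^c})\le\nu_{\mathcal A}(k)+\log(1+2^{t-k}). \tag{10}$$

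Taking $\mathcal A=\mathcal P$ and $k=\lfloor t\rfloor$ proves the upper bound on $g_{\mathcal P}(t)$.

For the lower bound, apply (10) to the complement $\mathcal A=\mathcal P^c$ with $k=\lceil t\rceil$. Because the digits are independent,

$$\begin{aligned}g_{\mathcal P}(t)\ge I(D_{\mathcal P};O_t)&=f(t)-I(D_{\mathcal P^c};O_t|D_{\mathcal P})\\&\ge t-\sigma-\big(k-\nu_{\mathcal P}(k)\big)-\log(1+2^{t-k})\\&=\nu_{\mathcal P}(k)-\sigma-\log(1+2^{k-t}).\end{aligned}$$

The last logarithm is at most $\log3=\eta$. ■
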